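\documentclass[12pt]{amsart}

\usepackage{amssymb,amsmath}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\s}{\mathbb{S}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\numberwithin{equation}{section}

\begin{document}

\title[On Urbano's classification in $\s^2\times\s^2$]{On Urbano's classification of hypersurfaces of $\s^2\times\s^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short, self-contained proof of Urbano's local classification of the homogeneous and the isoparametric hypersurfaces of $\s^2\times\s^2$. The volume element of the parallel hypersurfaces oscillates with two frequencies. The classification follows by differentiating the two corresponding complex $2$-forms once.
\end{abstract}

\maketitle

\section{Introduction}

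Throughout, $\Phi:M\rightarrow\s^2\times\s^2$ is a connected orientable immersed hypersurface, which need not be complete. Three conditions on it will be considered:
\begin{enumerate}
\item $M$ is \emph{locally homogeneous}: any two points $x,y\in M$ have embedded neighbourhoods $V,W$ for which some ambient isometry sends $\Phi(V)$ onto $\Phi(W)$ and $\Phi(x)$ to $\Phi(y)$.
\item $M$ and its nearby parallel hypersurfaces have constant mean curvature.
\item $M$ is \emph{isoparametric}: it is a component of a regular level of a function $F$ on $\s^2\times\s^2$ such that $|\nabla F|^2$ and $\Delta F$ are smooth functions of $F$.
\end{enumerate}
In a space form, Cartan [C] showed that (2) amounts to the constancy of the principal curvatures. In $\s^2\times\s^2$ the problem was solved by Urbano [U, Theorem 2, Corollaries 2 and 3]. With $M_t=\{(p,q)\in\s^2\times\s^2\,|\,\langle p,q\rangle=t\}$, his result is the following:
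\begin{quote}
{\it Under any of the three conditions, an ambient isometry takes $\Phi(M)$ onto an open part of some $\s^1(r)\times\s^2$, $0<r\leq1$, or of some $M_t$, $-1<t<1$. Under condition {\rm(3)}, this part is the whole hypersurface.}
\end{quote}

The proof in [U] has three stages. First, the Jacobian of the parallel displacement is expanded to order eight, to see that the normal makes a constant angle with the factors. Then the Gauss and Codazzi equations are discussed case by case. Finally, $M_t$ is recognized as a tube, by computing its focal surface and using the classification of totally geodesic Lagrangian surfaces in [CU].

Gao, Ma and Yao [GMY] adapted this method to other products of surfaces. De Lima and Pipoli [LP] proved that the angle is constant in all non-flat products of two space forms, and Chen, Liu and Yang [CLY, Section 7] gave a simpler proof, treating the Jacobian as a holomorphic function of the distance. The classification theorems of these two papers do not cover the hypersurfaces $M_t$. Wang [W] classified the global isoparametric foliations of $\s^n\times\s^n$ for several values of $n$, including $n=2$, by means of bi-homogeneous polynomials and the Cartan--M\"unzner theory.

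Here we prove the full local statement directly. The normal determines a moving frame in each factor, and each frame gives a complex $1$-form, $\alpha$ or $\beta$, which is merely rotated by parallel displacement. The leading oscillation of the Jacobian comes from $\alpha\wedge\beta$, and \emph{its amplitude never vanishes} (Lemma~\ref{le:D}). Hence its frequency and its amplitude are constant on $M$. The formula for $d(\alpha\wedge\beta)$ then equates a real form with an imaginary one, which fixes the angle, and the formula for $d(\alpha\wedge\bar\beta)$ gives $\alpha\wedge\bar\beta=0$. It follows that the two frames move rigidly together, and this is the equation of $M_t$. There is no Taylor expansion, focal surface or auxiliary classification, and the only two cases are the two families in the answer.

Several ingredients are known. The adapted frame and the Jacobian appear in [U], and the relation between (2) and volume is a general fact [HLO, Proposition 2.1]. Reading the angle from the Jacobian as a whole function is in the spirit of [CLY], and we claim no novelty for the constancy of the angle. The complex notation is that of the Gauss map of a hypersurface of a sphere (see [P], [VW]), and the last step is Cartan's uniqueness argument for moving frames. What we add is the use of the non-vanishing amplitude and of the linear identities \eqref{key}, which replace the Riccati-type Codazzi system of [U] and [LP]. No result of these papers is needed in the proof.

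Sections 2 and 3 contain the frames and the examples. In section 4 we characterize the examples by their Jacobian (Theorem~\ref{te:main}) and deduce the homogeneous case. Conditions (2) and (3) are treated in section 5. The further results of [U], on constant angle and on constant principal curvatures, are neither used nor reproved.

\section{Preliminaries}

Write $\Phi=(p,q)$, where $p,q:M\rightarrow\s^2\subset\R^3$. Fix a unit normal field $N=(N_1,N_2)$ and put $a=|N_1|$, $b=|N_2|$, so that $a^2+b^2=1$. For $s\in\R$ let $\Phi_s=\exp(sN)$, and let $D_x(s)\geq0$ be the Jacobian of $\Phi_s$ at $x\in M$, that is, the factor by which $(d\Phi_s)_x$ multiplies $3$-dimensional volume. It is continuous in $(x,s)$. For small $s$, the map $\Phi_s$ is an immersion near $x$ with unit normal $\partial_s\Phi_s$. If $H_s$ is its mean curvature, the first variation of the volume element reads
\begin{equation}\label{variation}
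D_x'(s)=-3H_s(x)D_x(s),\qquad D_x(0)=1.
\end{equation}

In the rest of this section we work on the open set $O=\{ab>0\}$. There $a=\cos\theta$, $b=\sin\theta$ with $0<\theta<\pi/2$, and $N=(au,bv)$ with $u,v$ unit vectors. Setting $n=p\times u$ and $m=q\times v$, we have two orthonormal frames $(p,u,n)$ and $(q,v,m)$ of $\R^3$. Extend $\langle,\rangle$ bilinearly to $\C^3$ and define
\begin{align*}
z&=p+iu, & \omega&=\langle dp,u\rangle, & \alpha&=\alpha_1+i\alpha_2=\langle dz,n\rangle,\\
w&=q+iv, & \eta&=\langle dq,v\rangle, & \beta&=\beta_1+i\beta_2=\langle dw,m\rangle.
\end{align*}
Thus $dp=\omega u+\alpha_1n$, $du=-\omega p+\alpha_2n$ and $dn=-\alpha_1p-\alpha_2u$, and similarly for the second frame. In complex form,
\begin{equation}\label{frames}
\begin{aligned}
dz&=-i\omega z+\alpha n, &\qquad dn&=-\re(\bar\alpha z),\\
dw&=-i\eta w+\beta m, & dm&=-\re(\bar\beta w).
\end{aligned}
\end{equation}
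Differentiating the definitions of the four forms, we get
\begin{equation}\label{structure}
\begin{aligned}
d\omega&=-\alpha_1\wedge\alpha_2, &\qquad d\alpha&=-i\omega\wedge\alpha,\\
d\eta&=-\beta_1\wedge\beta_2, & d\beta&=-i\eta\wedge\beta.
\end{aligned}
\end{equation}

Since $N$ is normal, $a\omega+b\eta=0$. Hence, with $\xi=a\eta-b\omega$,
\begin{equation}\label{xi}
\omega=-b\xi,\qquad \eta=a\xi,
\end{equation}
and the exterior derivative of $a\omega+b\eta=0$ is
\begin{equation}\label{symmetry}
d\theta\wedge\xi=a\,\alpha_1\wedge\alpha_2+b\,\beta_1\wedge\beta_2
=\tfrac i2\,(a\,\alpha\wedge\bar\alpha+b\,\beta\wedge\bar\beta).
\end{equation}
The induced metric is $|dp|^2+|dq|^2=\xi^2+\alpha_1^2+\beta_1^2$. So $\{\xi,\alpha_1,\beta_1\}$ is an orthonormal coframe, with volume form $\Omega=\xi\wedge\alpha_1\wedge\beta_1$. We define $f,g:O\rightarrow\C$ by
\[
\xi\wedge\alpha\wedge\beta=f\,\Omega,\qquad \xi\wedge\alpha\wedge\bar\beta=g\,\Omega.
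\]

\begin{lemma}\label{le:D}
At every point $x\in O$:
\begin{enumerate}
\item $\re(f+g)=2$ and $f\neq0$.
\item There are $f_1,g_1\in\C$ such that, for small $s$,
\[
2D_x(s)=\re\big\{(f+sf_1)\,e^{-i(a+b)s}+(g+sg_1)\,e^{-i(a-b)s}\big\}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Any two complex $1$-forms $\gamma,\delta$ satisfy
\begin{equation}\label{re}
2\re\gamma\wedge\re\delta=\re(\gamma\wedge\delta+\gamma\wedge\bar\delta).
\end{equation}
This gives $\re(f+g)=2$. Suppose that $f(x)=0$, and restrict all forms to the plane $\ker\xi_x$. On it $\alpha\neq0$ and $\alpha\wedge\beta=0$, so $\beta=\kappa\alpha$ with $\kappa\in\C$. Now \eqref{symmetry} becomes $(a+b|\kappa|^2)\,\alpha\wedge\bar\alpha=0$, whence $\alpha\wedge\bar\beta=\bar\kappa\,\alpha\wedge\bar\alpha=0$. Thus $g(x)=0$ too, contradicting $\re(f+g)=2$.

For (2), note that
\[
\Phi_s=\big(\cos(as)\,p+\sin(as)\,u,\ \cos(bs)\,q+\sin(bs)\,v\big).
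\]
So, in passing from $(\Phi,N)$ to $(\Phi_s,\partial_s\Phi_s)$, the quantities $a,b,n,m$ do not change, while $z,w$ become $e^{-ias}z$, $e^{-ibs}w$. By \eqref{frames}, the forms $\alpha,\beta,\omega,\eta$ become $e^{-ias}\alpha$, $e^{-ibs}\beta$, $\omega+s\,da$, $\eta+s\,db$, and hence $\xi$ becomes $\xi+s\,d\theta$. Therefore
\[
D_x(s)\,\Omega=(\xi+s\,d\theta)\wedge\re(e^{-ias}\alpha)\wedge\re(e^{-ibs}\beta).
\]
By \eqref{re} this is (2), with $f_1\Omega=d\theta\wedge\alpha\wedge\beta$ and $g_1\Omega=d\theta\wedge\alpha\wedge\bar\beta$.
\end{proof}

\section{Examples}

We recall the two families of [U]. Their members are compact and connected.

\subsection{The products $\s^1(r)\times\s^2$}
Here $\s^1(r)\subset\s^2$ is a circle of Euclidean radius $r\in(0,1]$, with axis $e\in\s^2$. The product is an orbit of $SO(2)\times SO(3)$. It is also a regular level of $F=\langle p,e\rangle$, for which $|\nabla F|^2=1-F^2$ and $\Delta F=-2F$.

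\subsection{The hypersurfaces $M_t$}
For $|t|<1$, the set $M_t$ is an orbit of the diagonal action of $SO(3)$. It is a regular level of $F=\langle p,q\rangle$, for which $|\nabla F|^2=2(1-F^2)$ and $\Delta F=-4F$. If $t=\cos\tau$, $0<\tau<\pi$, and $N=\nabla F/|\nabla F|$, then
\[
a=b,\qquad \bar w=e^{-i\tau}z,\qquad m=-n.
\]
We shall recognize $M_t$ by such a rigid relation between the two frames.

\section{Characterization of the examples. Homogeneous hypersurfaces}

All the classification results will come from the next statement.

\begin{theorem}\label{te:main}
Suppose that the germ of $D_x$ at $s=0$ is the same for all $x\in M$. Then an isometry of $\s^2\times\s^2$ takes $\Phi(M)$ onto an open part of some $\s^1(r)\times\s^2$, $0<r\leq1$, or of some $M_t$, $-1<t<1$.
\end{theorem}

\begin{proof}
It is enough to move $\Phi(M)$ into one of the examples, because an immersion between $3$-manifolds is an open map.

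\medskip
{\it First case: $O$ is empty.} As $M$ is connected, after exchanging the factors if necessary we have $N=(u,0)$ everywhere. The frame $(p,u,n)$ and its equations still make sense, now with $\omega=0$. The metric is $\alpha_1^2+|dq|^2$, so $\alpha_1$ has no zeros, and $d\omega=0$ gives $\alpha_2=k\alpha_1$ for a function $k$. Thus $du=k\,dp$, and $D_x(s)=\cos s+k(x)\sin s$ for small $s$. By hypothesis $k$ is constant, and then so is the vector $e=u-kp$. Since $\langle p,e\rangle=-k$ and $|e|^2=1+k^2$, the image of $p$ lies in a circle.

\medskip
{\it Second case: $O$ is not empty.} We proceed in three steps.

\smallskip
{\it Step 1: $O=M$, and $a,b,f$ are constant.} The functions $s^je^{i\nu s}$, with $j\in\{0,1\}$ and $\nu\in\R$, are linearly independent on every interval. At $x\in O$ we have $|a-b|<a+b$ and $f\neq0$. So, by Lemma~\ref{le:D}, $a+b$ is the largest frequency occurring in $D_x$, and $f/4$ is the coefficient of $e^{-i(a+b)s}$. Hence $a+b$ and $f$ are constant on $O$. The continuous function $2ab=(a+b)^2-1$ is then a positive constant on $O$ and zero outside $O$, so $O=M$. As $2ab=\sin2\theta$, also $\theta$ is constant.

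\smallskip
{\it Step 2: $a=b$ and $g=0$.} Now \eqref{symmetry} reads $a\,\alpha_1\wedge\alpha_2+b\,\beta_1\wedge\beta_2=0$. Multiplying by $\beta_1$ and by $\alpha_1$, we see that $\alpha_2$ and $\beta_2$ are combinations of $\alpha_1$ and $\beta_1$. So, in terms of the real form $\mu=\alpha_1\wedge\beta_1$,
\[
\alpha\wedge\beta=f\mu,\qquad \alpha\wedge\bar\beta=g\mu.
\]
By \eqref{structure} and \eqref{xi}, $d\alpha=ib\,\xi\wedge\alpha$ and $d\beta=-ia\,\xi\wedge\beta$. Therefore
\begin{equation}\label{key}
d(f\mu)=i(b-a)f\,\Omega,\qquad d(g\mu)=i(a+b)g\,\Omega.
\end{equation}
Since $f$ is a non-zero constant, the first identity says that $d\mu=i(b-a)\Omega$. One side is real and the other imaginary, so $a=b$ and $d\mu=0$.

As $\re g=2-\re f$ is constant, the real part of the second identity is $0=-(a+b)(\im g)\,\Omega$. Hence $g$ is a real constant. Then $d(g\mu)=0$, and the same identity gives $g=0$.

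\smallskip
{\it Step 3: the two frames move together.} Since $\alpha\wedge\bar\beta=0$ and $\alpha$ has no zeros, $\bar\beta=\lambda\alpha$ for a smooth function $\lambda:M\rightarrow\C$. Substituting this in $\alpha\wedge\beta=f\mu$ and in \eqref{symmetry}, we obtain
\[
\bar\lambda\,\alpha\wedge\bar\alpha=f\mu\neq0,\qquad (1-|\lambda|^2)\,\alpha\wedge\bar\alpha=0.
\]
Thus $|\lambda|=1$, and $\lambda f\mu=\alpha\wedge\bar\alpha$ is imaginary. This means that $\lambda=\pm i\bar f/|f|$. So $\lambda$ is constant, and it is not real because $\re f=2$.

As $a=b$, we have $\eta=-\omega$. By \eqref{frames}, both pairs $(Z,Y)=(\lambda z,n)$ and $(Z,Y)=(\bar w,m)$ then solve the system
\[
dZ=-i\omega Z+\bar\beta\,Y,\qquad dY=-\re(\beta Z).
\]
In other words, the maps $A,B:M\rightarrow O(3)$ with columns $(\re(\lambda z),\im(\lambda z),n)$ and $(q,-v,m)$ satisfy $A^{-1}dA=B^{-1}dB$. Hence $R=BA^{-1}$ is a constant orthogonal matrix. Comparing first columns gives $q=R\,\re(\lambda z)$, and so
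\[
\langle Rp,q\rangle=\langle p,\re(\lambda z)\rangle=\re\lambda\in(-1,1).
\]
The isometry $R\times Id$ therefore takes $\Phi(M)$ into $M_t$, with $t=\re\lambda$.
\end{proof}

\begin{corollary}\label{co:homogeneous}
If $M$ is locally homogeneous, then $\Phi(M)$ is congruent to an open part of some $\s^1(r)\times\s^2$ or of some $M_t$.
\end{corollary}

\begin{proof}
Fix $x\in M$. An isometry which carries a neighbourhood of $x$ onto one of $y$, and $\Phi(x)$ to $\Phi(y)$, preserves the normal up to sign. Hence $D_y(s)=D_x(\pm s)$. For each $s$, the continuous function $y\mapsto D_y(s)$ thus takes at most two values, and so it is constant. Theorem~\ref{te:main} applies.
\end{proof}

\section{Isoparametric hypersurfaces}

It remains to treat conditions (2) and (3) of the introduction. We begin with the local one.

\begin{theorem}\label{te:parallel}
Suppose that each point of $M$ has a neighbourhood on which $\Phi_s$ has constant mean curvature for every sufficiently small $|s|$. Then $\Phi(M)$ is congruent to an open part of some $\s^1(r)\times\s^2$ or of some $M_t$.
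\end{theorem}

\begin{proof}
By \eqref{variation}, $D_x(s)=\exp\big(-3\int_0^sH_\sigma(x)\,d\sigma\big)$ for small $s$. So the germ of $D_x$ is locally independent of $x$. As $M$ is connected, it is the same at all points, and Theorem~\ref{te:main} applies.
\end{proof}

\begin{corollary}\label{co:isoparametric}
Up to congruence, the connected isoparametric hypersurfaces of $\s^2\times\s^2$ are exactly the examples of section 3.
\end{corollary}

\begin{proof}
We saw in section 3 that the examples are isoparametric. Conversely, let $M$ be a component of a regular level $F^{-1}(c)$, where $|\nabla F|^2=\varphi(F)$ and $\Delta F=\psi(F)$. Near the compact set $M$, the function $\rho=\int_c^F\varphi^{-1/2}$ satisfies $|\nabla\rho|=1$, and $\Delta\rho$ is a function of $\rho$. The gradient lines of $\rho$ are therefore unit speed geodesics. Taking $N=\nabla\rho$, we find that for small $s$ the hypersurface $\Phi_s(M)$ lies in the level $\rho=s$, whose mean curvature $-\Delta\rho/3$ is constant. By Theorem~\ref{te:parallel}, $M$ is congruent to an open part of one of the examples. This part is compact and the example is connected, so they coincide.
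\end{proof}

\end{document}
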